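\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\sgn{\operatorname{sgn}}
\def\Id{\operatorname{Id}}
\def\const{\operatorname{const}}

\title{A cut-and-paste bound for sub-Finsler geodesics\\ on the Cartan group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ardentov, Le Donne and Sachkov on minimizers of the $\ell_\infty$ sub-Finsler metric on the Cartan group. Second order optimality conditions and the enumeration of switching patterns are replaced by an elementary operation: a small piece of a plane curve is cut out and pasted elsewhere. The argument also lowers the uniform bound on the number of arcs from $14$ to $12$.
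\end{abstract}

\section{Introduction}

Polyhedral sub-Finsler metrics on Carnot groups are the large-scale limits of word metrics on nilpotent groups. Questions on volume growth lead one to ask whether any two points are joined by a minimizer with a bounded number of smooth arcs, see \cite{BL,BBLS}. For the Cartan group with the $\ell_\infty$ norm, Ardentov, Le Donne and Sachkov \cite{ALS1,ALS2} showed that the answer is yes.

Their proof divides the covectors into twenty strata, finds the switching times stratum by stratum, and applies the second order condition of Agrachev and Gamkrelidze \cite{AG}. The resulting quadratic form, in nine variables, is written out in \cite{ALS2} for one stratum. Sachkov \cite{S18} goes through all bang-bang patterns by the same method and sharpens the bound for some of them. Singular trajectories require a further study of phase portraits, made in \cite{ALS1}. We avoid these computations and prove the following form of \cite[Th.~1]{ALS2}.

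\begin{theorem}\label{th:main}
Every minimizer of the $\ell_\infty$ sub-Finsler structure on the Cartan group is of at least one of the following types:
\begin{itemize}
\item[(i)] a trajectory with $u_1\equiv 1$, $u_1\equiv -1$, $u_2\equiv 1$ or $u_2\equiv -1$,
\item[(ii)] a bang-bang trajectory,
\item[(iii)] a piecewise smooth concatenation of finitely many trajectories of the first two types.
\end{itemize}
A minimizer that is not of type (i) has a piecewise constant control with at most $12$ arcs, and with at most $11$ arcs if it is not of type (ii) either. Every trajectory of type (i) is a minimizer, and its endpoints are also joined by a minimizer whose control is piecewise constant with at most $5$ arcs.
\end{theorem}

In \cite{ALS2} the bounds are $12$ for type (ii), $14$ for type (iii), and $5$.

The idea is as follows. The endpoint of a trajectory is determined by the endpoint of its projection to the plane and by three line integrals. If a piece of the projection is moved along the level lines of an affine function, then only one of these integrals changes. Two such moves can therefore be made to cancel, by the intermediate value theorem. A long extremal admits two moves, and the curve they produce violates the maximum principle.

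The only results used without proof are the maximum principle and the standard existence theorems, but several ideas come from earlier work. The planar model is the generalized Dido problem \cite{S03}. The pendulum description in Sec.~\ref{sec:structure} is known \cite{ALS1,ALS2,Lok,BZ}, and our angle $\theta$ is that of Lokutsievskiy \cite{Lok}. Comparison with a non-extremal curve having the same length and endpoints is the usual Maxwell point argument. It is used in \cite{ALS1} together with the reversal of an arc of zero area, and the reduction to boundary points in Sec.~\ref{sec:typei} is taken from the same paper. Other kinds of surgery on paths in nilpotent groups appear in \cite{DS,HL}. Our contribution is the balancing of two moves, Lemmas~\ref{lem:balance} and~\ref{lem:periodic}, and its application to all types of extremals.

Sec.~\ref{sec:problem} fixes the notation, and Sec.~\ref{sec:structure} describes the extremals. The cut-and-paste operation is introduced in Sec.~\ref{sec:transfer}. It is applied to bang-bang and mixed trajectories in Sec.~\ref{sec:opt}, and to trajectories of type (i) in Sec.~\ref{sec:typei}. The proof of Th.~\ref{th:main} is assembled in Sec.~\ref{sec:bound}.

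\section{Problem statement and preliminaries}\label{sec:problem}

We realize the Cartan group as $M=\R^5_{x,y,z,v,w}$, with the left-invariant vector fields
$$
X_1=\partial_x-\frac y2\,\partial_z-\frac{x^2+y^2}{2}\,\partial_w,\qquad
X_2=\partial_y+\frac x2\,\partial_z+\frac{x^2+y^2}{2}\,\partial_v,
$$
and $X_3=[X_1,X_2]$, $X_4=[X_1,X_3]$, $X_5=[X_2,X_3]$. The last two fields are central. Minimizers are the solutions of the problem
$$
\dot q=u_1X_1+u_2X_2,\qquad u\in U=[-1,1]^2,\qquad q(0)=\Id=0,\quad q(T)=q_1,\qquad T\to\min.
$$
They exist for every $q_1$, by the Rashevsky--Chow and Filippov theorems \cite{AS}.

We identify a trajectory with the plane curve $\gamma=(x,y)$. Then $\dot\gamma=u$ and
\begin{equation}\label{zvw}
z(T)=\int_\gamma\frac{x\,dy-y\,dx}{2},\qquad
v(T)=\int_\gamma\frac{x^2+y^2}{2}\,dy,\qquad
w(T)=-\int_\gamma\frac{x^2+y^2}{2}\,dx .
\end{equation}
Two curves are \emph{equivalent} if they have the same $T$ and the same $q(T)$. A curve with piecewise constant control is a \emph{polygon}. Its \emph{edges} are the maximal arcs of constant control, that is, the arcs counted in Th.~\ref{th:main}. The \emph{direction} of an edge is the value of the control on it. An edge is \emph{interior} if it is neither the first nor the last.

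Every curve satisfies $\|\gamma(T)\|_\infty\le T$, with equality exactly for type (i). Hence curves of type (i) are minimizers. We call the other minimizers \emph{proper}. A curve equivalent to a proper minimizer is again a proper minimizer.

In the coordinates $h_i=\langle\lambda,X_i\rangle$ the adjoint system is
\begin{equation}\label{Ham}
\dot h_1=-u_2h_3,\qquad \dot h_2=u_1h_3,\qquad \dot h_3=u_1h_4+u_2h_5,\qquad \dot h_4=\dot h_5=0 .
\end{equation}
We write $h=(h_1,h_2)$. Let $S\subset M$ be the set of points reachable from $\Id$, in any time $T\ge0$, by controls with $u_2\equiv1$. We use the time-optimal form and the free-time geometric form of the maximum principle.

\begin{theorem}[Pontryagin maximum principle, {\cite[Ch.~12]{AS}}]\label{th:PMP}
Let $q(t)$, $t\in[0,T]$, $T>0$, be a trajectory with control $u$.
\begin{itemize}
\item[(a)] If it is a minimizer, then \eqref{Ham} has a nowhere zero solution with $\langle h,u\rangle=|h_1|+|h_2|=H$ a.e., where $H$ is a constant.
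\item[(b)] If $u_2\equiv1$ and $q(T)\in\partial S$, then \eqref{Ham} has a nowhere zero solution with $\langle h,u\rangle=|h_1|+h_2=0$ a.e.
\end{itemize}
\end{theorem}

An extremal as in (a) with $H>0$ is \emph{bang-bang} if $h_1h_2$ has finitely many zeros. It is \emph{singular} on an interval where $h_1\equiv0$ or $h_2\equiv0$. A singular arc is of type (i).

Every solution of \eqref{Ham} satisfies, for a constant $E$,
\begin{align}
h_3&=f(\gamma), & f(x,y)&=h_3(0)+h_4x+h_5y,\label{f}\\
h_3^2&=V(h), & V(h)&=2(E+h_4h_2-h_5h_1),\label{V}
\end{align}
as one sees by differentiating. Both $f$ and $V$ are affine functions on a plane.

\section{Structure of extremal trajectories}\label{sec:structure}

Let $\gamma$ be a proper minimizer, and take a solution given by Th.~\ref{th:PMP}(a).

If $H=0$, then $h\equiv0$ and $h_3u=0$. Since $u\neq0$ a.e.\ on a minimizer, the nonzero function $f$ vanishes on $\gamma$, so $\gamma$ lies in a line. The integrals \eqref{zvw} then depend only on $\gamma(T)$, and minimality gives $T=\|\gamma(T)\|_\infty$, which is excluded. So we may normalize $H=1$. Moreover $h_3\not\equiv0$, since otherwise $h$ is constant and $\gamma$ is of type (i).

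Thus $h$ moves on the square $\Sigma=\{|h_1|+|h_2|=1\}$. While $h$ is inside a side, the control is the vertex $(\sgn h_1,\sgn h_2)$ of $U$. Parametrize $\Sigma$ by $\theta$ with $d\theta=h_1\,dh_2-h_2\,dh_1$, so that each side has length $1$. By \eqref{Ham} and \eqref{V},
\begin{equation}\label{pend}
\dot\theta=h_3=\pm\sqrt{V(h)} .
\end{equation}
Put $m=\min_\Sigma V$ and $\Gamma=\Sigma\cap\{V>0\}\neq\emptyset$. If $m\le0$, then $\Gamma$ is an open arc, because $V$ is affine. In this case we call the closure of a component of $\{t\mid h_3\ne0\}$ an \emph{excursion}. It is positive or negative according to the sign of $h_3$, and \emph{complete} if $h_3$ vanishes at both its ends. A maximal interval of positive length on which $h_3\equiv0$ is a \emph{rest}. The same names are used for the corresponding arcs of $\gamma$. Below, ``periodic'' means ``the restriction of a periodic function''.

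\begin{prop}\label{prop:structure}
A proper minimizer is a polygon. It is of type (ii) if it has no rest, and of type (iii) otherwise. Moreover:
\begin{itemize}
\item[(a)] If $m>0$, then $h$ rotates around $\Sigma$, and $u$, $h_3$ are periodic, with four edges per period.
\item[(b)] If $m\le0$, then $\gamma$ consists of finitely many excursions and rests. All complete positive excursions have the same control, with at most four edges. The negative ones have this control in reverse order. An incomplete excursion lies at an end of $\gamma$ and is a piece of a complete one.
\item[(c)] If $\Gamma$ has two distinct ends, then the signs of the excursions alternate. If, in addition, there is no rest, then $u$ and $h_3$ are periodic.
\item[(d)] Rests occur only if $m=0$, and each rest is an edge on the line $f=0$.
\end{itemize}
\end{prop}

\begin{proof}
Item (a) follows from \eqref{pend}. During a complete excursion, $h$ runs from one end of $\Gamma$ to the other according to \eqref{pend}. This takes a fixed positive time, so there are finitely many excursions. The arc $\Gamma$ omits a vertex at which $V=m$, so it contains at most three vertices. This gives (b). An excursion starts at the end of $\Gamma$ where the previous one stopped, which gives (c).

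During a rest, $h$ is constant and $\gamma$ runs along the line $f=0$. So $u$ is parallel to $(-h_5,h_4)$, and it is constant because $\langle h,u\rangle=1$. The point $h$ maximizes $\langle\cdot,u\rangle$ on $\Sigma$, hence $V(h)=0$ is an extreme value of $V$ on $\Sigma$. It is not the maximum, so $m=0$, which gives (d). The ends of $\Gamma$ are then vertices of $\Sigma$, so a rest is a singular arc. Outside the rests, $h$ visits the vertices finitely many times.
\end{proof}

The next lemma gives the two tests by which we shall recognize non-optimal curves.

\begin{lemma}\label{lem:test}
Let $\gamma$ be a proper minimizer, and let $e,e'$ be adjacent vertices of $U$.
\begin{itemize}
\item[(a)] No four successive edges have the directions $e,e',e,e'$.
\item[(b)] All edges of direction $e$ whose two neighbors have the directions $e'$ and $-e'$, in either order, have the same duration.
\end{itemize}
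\end{lemma}

\begin{proof}
Along an edge, $h_3$ is affine in $t$. At a corner between the directions $e$ and $\pm e'$, the point $h$ is the vertex of $\Sigma$ determined by $\langle h,e\rangle=\langle h,\pm e'\rangle=1$.

(a) Suppose there are four such edges, say with $e,e'=(\pm1,1)$. Then $h=(0,1)$ at the three corners. So $\int h_3\,dt=0$ over each of the two middle edges, and $f$ vanishes at their midpoints. As $f\not\equiv0$, it does not vanish at the corner between them. By \eqref{V}, we have $V(0,1)>0$, while $V$ has a zero on each of the two upper sides of $\Sigma$. Hence $V(\pm1,0)\le0$ and
$$
V(0,-1)=V(1,0)+V(-1,0)-V(0,1)<0 .
$$
Thus there are no rests, and $\Gamma\subset\{h_2>0\}$. So $u_2\equiv1$, a contradiction.

(b) Along such an edge, $h$ goes from one end $h'$ of the side $\langle h,e\rangle=1$ to the other end $h''$, without leaving this side. Being quadratic in $t$, the function $\theta$ is then monotone. By \eqref{pend}, the duration is $2/\bigl(\sqrt{V(h')}+\sqrt{V(h'')}\bigr)$.
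\end{proof}

\section{Transfers of arcs}\label{sec:transfer}

Let $(\xi,\eta)$ be any affine coordinates in the plane. We call $\eta$ the \emph{height}, and the lines $\eta=\const$ \emph{horizontal}. The differentials of the forms $\eta\,d\xi$, $\eta^2d\xi$, $\xi\eta\,d\xi$ span the affine multiples of $dx\wedge dy$. So do the differentials of the forms in \eqref{zvw}. Hence $q(T)$ is determined by $\gamma(T)$ and the integrals
\begin{equation}\label{three}
\int_\gamma\eta\,d\xi,\qquad\int_\gamma\eta^2\,d\xi,\qquad\int_\gamma\xi\eta\,d\xi .
\end{equation}

An arc is \emph{level} if its ends have the same height. We write concatenations as words, each arc being translated so that it starts where the previous one ends. For level arcs $B$ and $C$ put
$$
\Delta(B)=\int_Bd\xi,\qquad A(B)=\int_B\eta\,d\xi,\qquad [C,B]=A(C)\Delta(B)-\Delta(C)A(B).
$$

\begin{lemma}\label{lem:swap}
\begin{itemize}
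\item[(a)] Let $\gamma$ contain $CB$, with $C$ and $B$ level. Replacing $CB$ by $BC$ preserves $T$, $\gamma(T)$ and the first two integrals in \eqref{three}, and it adds $[C,B]$ to the third.
\item[(b)] Let $\gamma$ contain an arc $B$ with both ends at height $0$ and with $A(B)=0$. Running the control of $B$ in reverse order gives an equivalent curve.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the arcs $C$ and $B$ are shifted horizontally by $\Delta(B)$ and $-\Delta(C)$ respectively. In (b), the arc is mapped by $(\xi,\eta)\mapsto(c-\xi,-\eta)$ for some $c$, and its orientation is reversed. The integrals \eqref{three} change by $-2A(B)$, $0$ and $-cA(B)$.
\end{proof}

A \emph{transfer} consists in cutting out a level arc and inserting it at another point of the curve that has the height of its ends. This is an exchange as in Lemma~\ref{lem:swap}(a). We call the change of the third integral the \emph{defect} of the transfer. A sequence of transfers whose defects sum to zero produces an equivalent curve.

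A \emph{cap} is a level arc that is either a horizontal segment or consists of two non-parallel segments. In the second case their common point is called a \emph{peak}. It is a strict local maximum or minimum of the height. Every cap can be shrunk continuously to a point through smaller caps.

\begin{lemma}\label{lem:balance}
Let a polygon $\gamma$ contain $CBC$, where $C$ is a cap and $B$ is level. Assume that either $[C,B]=0$, or $\gamma$ admits transfers of arbitrarily short arcs that have nonzero defect and do not touch the two copies of $C$.

Then $\gamma$ is equivalent to a polygon obtained as follows. First at most one of these transfers is made, with an arc as short as we please. Then a cap $C_0\subset C$ is removed from one copy of $C$ and doubled in the other.
\end{lemma}

\begin{proof}
If $[C,B]=0$, replace $CBC$ by $BCC$. Otherwise make one of the given transfers. It has a defect $\delta\ne0$ and turns $CBC$ into $CB'C$. As the transferred arc gets short, $\delta\to0$ and $[C,B']\to[C,B]$. So we may assume that $|\delta|<|[C,B']|$.

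Now shrink both copies of $C$ simultaneously to points, enlarging the arc between them accordingly. The bracket tends continuously to $0$, so at some moment we have an arc $C_0B_0C_0$ with $|[C_0,B_0]|=|\delta|$. Replacing it by $B_0C_0C_0$ has defect $[C_0,B_0]$, and replacing it by $C_0C_0B_0$ has defect $-[C_0,B_0]$. One of these cancels $\delta$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let a polygon $\gamma$ have peaks at times $t_1<t_2<t_1+\omega$. Suppose that it is defined on $[t_1-\varepsilon,t_2+\omega]$ for some $\varepsilon>0$, and that its control and height are $\omega$-periodic there. Then at most two transfers, of arbitrarily small caps, turn $\gamma$ into an equivalent polygon with a doubled cap at one of the peaks $t_1$, $t_1+\omega$.
\end{lemma}

\begin{proof}
The quantities $\Delta$ and $A$ take the same values $\Delta_*$ and $A_*$ on all arcs of one period. Let $C$ be a small cap at $t_1$, and let $CB$ be one period, so that $\gamma$ contains $CBC$. If $\Delta_*=A_*=0$, then $[C,B]=[C,CB]=0$.

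Otherwise let $C'$ be a small cap at $t_2$. Then $\Delta(C')\neq0$ and $A(C')=\bar\eta\,\Delta(C')$, where $\bar\eta$ is the mean of the heights of its peak and its ends. The transfer of $C'$ one period forward has defect
$$
\Delta(C')\,(\bar\eta\,\Delta_*-A_*).
$$
Since $\bar\eta$ varies with the size of $C'$, this vanishes for at most one size. In both cases Lemma~\ref{lem:balance} applies.
\end{proof}

A doubled cap at a peak consists of four segments of alternating directions, which is the pattern in Lemma~\ref{lem:test}(a).

\section{Optimality of bang-bang and mixed trajectories}\label{sec:opt}

Let $\gamma$ be a proper minimizer. If $(h_4,h_5)\ne0$, take $\eta=f$, so that the height is $h_3$. If $h_4=h_5=0$, then $h_3$ is a nonzero constant, $m>0$, and $\gamma$ runs around a square; here we take $\eta=y$. Thus the height is periodic whenever $u$ and $h_3$ are. There are three cases:
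\begin{enumerate}
\item[1)] $m\ne0$, and either $|h_4|\ne|h_5|$ or $h_4=h_5=0$,
\item[2)] $m=0$ and $|h_4|\ne|h_5|$,
\item[3)] $|h_4|=|h_5|\neq0$.
\end{enumerate}
In the first two cases no vertex of $U$ is a horizontal direction. If $|h_4|\ne|h_5|$, then $V$ attains its maximum and its minimum on $\Sigma$ only at two opposite vertices.

\subsection{Case 1)}

\begin{prop}\label{prop:1}
In case $1)$ the minimizer has at most $12$ edges.
\end{prop}

\begin{proof}
By Prop.~\ref{prop:structure}, the control and the height are periodic. If $m>0$, then a period has four corners, and every second corner is a peak. If $m<0$, then a period consists of two excursions. Each has one peak, at the moment when $h$ passes the maximum of $V$. Between successive peaks, $h$ goes from this vertex to an end of $\Gamma$ and back, crossing at most one vertex each way.

In both cases there are two peaks per period, and the peaks cut $\gamma$ into pieces of at most three edges. So a curve with $13$ or more edges has four successive peaks $t_1<t_2<t_1+\omega<t_2+\omega$. Lemma~\ref{lem:periodic} then gives a proper minimizer with a doubled cap, contrary to Lemma~\ref{lem:test}(a).
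\end{proof}

\subsection{Case 2)}

\begin{prop}\label{prop:2}
In case $2)$ the minimizer has at most $10$ edges.
\end{prop}

\begin{proof}
Here $\Gamma$ is $\Sigma$ with one vertex removed. A complete excursion $P$ has four edges, and its middle corner, which we call its \emph{summit}, is a peak. As $h$ returns to its initial value, \eqref{Ham} gives $\int_Ph_3u\,dt=0$, whence $A(P)=0$. Rests also have $A=0$. By Lemma~\ref{lem:swap}, we obtain an equivalent curve if we exchange $P$ with an adjacent rest, or replace $P$ by the excursion of the opposite sign.

Suppose that $\gamma$ has a complete excursion $P$ and another excursion $Q$ that contains its summit. We may assume that no excursion lies between them and, traversing $\gamma$ backwards if necessary, that $Q$ comes first. Move the rest between them, if any, past $P$, and give $P$ the sign of $Q$. The control and the height are now periodic on $QP$, the period being the duration of $P$. The summit of $Q$ and the junction of $Q$ with $P$ are peaks $t_1<t_2$ as in Lemma~\ref{lem:periodic}. This again contradicts Lemma~\ref{lem:test}(a).

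So if $\gamma$ has a complete excursion, then on each side of it there are at most a rest and an excursion with at most two edges. This gives at most $3+4+3=10$ edges. If there is no complete excursion, there are at most $4+1+4=9$ edges.
\end{proof}

\subsection{Case 3)}

\begin{prop}\label{prop:3}
In case $3)$ the minimizer has at most $11$ edges.
\end{prop}

\begin{proof}
Now $V$ is constant on two opposite sides of $\Sigma$. Let $e$ be the vertex of $U$ corresponding to the side where $V$ is maximal, and let $\pm e'$ be the adjacent vertices. The directions $\pm e$ are horizontal. A complete excursion consists of three sides of a rectangle, with the directions $e',e,-e'$ or $-e',e,e'$. We call its middle edge a \emph{roof}. If $m\le0$, then $\Gamma$ has two distinct ends.

\emph{Suppose there is no rest.} By Prop.~\ref{prop:structure}, the control and the height are periodic. A period has four edges, alternately horizontal and not, and the two non-horizontal edges have opposite directions. If $\gamma$ has $10$ or more edges, then seven successive interior edges form an arc $BCB$, where $C$ is a horizontal edge and $B$ is level. Cut $C$ into halves, $C=C_0C_0$. The replacement
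$$
BC_0C_0B\ \longrightarrow\ C_0BBC_0
$$
has total defect $[B,C_0]+[C_0,B]=0$. But $BB$ goes back and forth along a segment, and deleting this detour shortens the curve without changing \eqref{zvw}. Hence $\gamma$ has at most $9$ edges.

\emph{Suppose there is a rest,} and that $\gamma$ has $12$ or more edges. At most three edges lie between successive roofs, before the first roof, or after the last one. So there are at least three roofs. If there are exactly three, they cannot include both the first and the last edge of $\gamma$, as this would allow only $9$ edges. Hence there are successive roofs $K_1,K_2,K_3$ such that $K_1$ or $K_3$ is interior. The roofs $K_1$ and $K_3$ have the same height, and we take equal short segments inside them as the two copies of the cap $C$.

The roof $K_2$ belongs to a complete excursion $P$, and $|A(P)|$ is the area of a rectangle, so $A(P)\ne0$. A short piece $C'$ of a rest can be transferred to either end of $P$. The two defects differ by $[C',P]=-\Delta(C')A(P)\neq0$, so one of them is nonzero. By Lemma~\ref{lem:balance}, $\gamma$ is equivalent to a polygon in which the durations of $K_1$ and $K_3$ have changed, while that of $K_2$ has not. The interior roofs had equal durations before, so the new minimizer violates Lemma~\ref{lem:test}(b).
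\end{proof}

\section{Trajectories of type (i)}\label{sec:typei}

\begin{prop}\label{prop:typei}
Every curve of type (i) is equivalent to a polygon with at most $5$ edges.
\end{prop}

\begin{proof}
The symmetries of $U$ preserve equivalence, by \eqref{three}, so we may assume that $u_2\equiv1$. Then $q_1=q(T)\in S$. Since $y=t$ along such trajectories, Filippov's theorem shows that $S$ is closed. Follow the flow of $-X_2$ from $q_1$. This path leaves $S$, because $y$ becomes negative, so it meets $\partial S$ at some point $q'$. It suffices to reach $q'$ with $u_2\equiv1$ by at most four edges, and then to add an edge of direction $(0,1)$. We may assume that $q'\ne\Id$.

Let $\gamma$ be any curve with $u_2\equiv1$ that leads to $q'$, and apply Th.~\ref{th:PMP}(b). We have $\dot h_1=-h_3$, and $u_1=\sgn h_1$ where $h_1\ne0$. At a zero of $h_1$ we also have $h_2=0$, so that $h_3^2=2E$ by \eqref{V}.

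Let $E\le0$. Then all zeros of $h_1$ are multiple. On a component of $\{h_1\ne0\}$ the function $h_1$ is a polynomial of degree at most two, so it cannot vanish at both ends. Hence the zero set of $h_1$ is empty, a point, or an interval. In the last case $f\not\equiv0$, since the solution is nonzero, and on this interval $\gamma$ runs along the line $f=0$. So $\gamma$ has at most three edges.

Let $E>0$. Then the zeros of $h_1$ are simple, and $u_1=\pm1$ changes sign at each of them. Along an interior edge, $h_3$ passes from $\pm\sqrt{2E}$ to $\mp\sqrt{2E}$ with the slope $u_1h_4+h_5$. Therefore
\begin{equation}\label{equal}
\text{interior edges of the same direction have the same duration.}
\end{equation}
Suppose that $\gamma$ has five or more edges, and take $\eta=f$. The control and the height are periodic, with two edges per period, and the first four corners are peaks. Lemma~\ref{lem:periodic} gives an equivalent polygon with a doubled cap. It has $u_2\equiv1$, leads to $q'$, and has more than three edges, so it too satisfies \eqref{equal}. But the doubled cap provides arbitrarily short interior edges of both directions, whereas the third edge of $\gamma$ has been shortened only slightly. This contradiction shows that $\gamma$ has at most four edges.
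\end{proof}

\section{Bound on the number of arcs of minimizers}\label{sec:bound}

\begin{proof}[Proof of Th.~\ref{th:main}]
Curves of type (i) are minimizers by Sec.~\ref{sec:problem}, and the bound of $5$ arcs is Prop.~\ref{prop:typei}. Any other minimizer is a polygon of type (ii) or (iii) by Prop.~\ref{prop:structure}, and it has at most $12$ edges by Props.~\ref{prop:1}--\ref{prop:3}. If it is not of type (ii), then it has a rest. So $m=0$, and Props.~\ref{prop:2} and~\ref{prop:3} leave at most $11$ edges.
\end{proof}

Since minimizers exist, we obtain the following bound.

\begin{corollary}
Between any two points of the Cartan group there is a minimizer with piecewise constant control and at most $12$ arcs.
\end{corollary}

\begin{remark}
A polygon of type (i) can have any number of edges, so a bound for arbitrary concatenations must exclude this type. In \cite{ALS2} the bound for type (iii) is stated for mixed extremals, which have both bang-bang and singular arcs. For these no exclusion is needed. Such an extremal has $H>0$ and $h_3\not\equiv0$, so items (b)--(d) of Prop.~\ref{prop:structure} hold for it, with $m=0$. If the curve is a proper minimizer, it has at most $11$ edges by Props.~\ref{prop:2} and~\ref{prop:3}. If it is of type (i), it has no complete excursion, since such an excursion contains two opposite directions, and so it has at most $9$ edges.
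\end{remark}

\section{Conclusion}

The bounds for bang-bang, mixed and singular trajectories all come from balancing two transfers. We have not addressed the following questions:
\begin{itemize}
\item whether the bounds $12$, $11$ and $5$ are attained,
\item what bound the method gives for other polygonal norms,
\item whether transfers of large arcs detect the cut time.
\end{itemize}

\end{document}
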